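# Optimal inference for the discount parameter of an arbitrary Gibbs partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koriyama proved that the quasi-maximum likelihood estimator (QMLE) of the discount α is asymptotically mixed normal for compactly supported mixtures of Ewens–Pitman partitions. We prove this for every nondegenerate infinite Gibbs partition with α∈(0,1). For Gibbs partitions of [n] with arbitrary weights, we give a rate of convergence and find exactly the block numbers k for which the normal limit holds. We then show that the conditional maximum likelihood estimator is efficient and satisfies the Berry–Esseen bound $C\{k(1-k/n)^2\}^{-1/2}$, uniformly in n, k and the weights. It is therefore asymptotically normal whenever consistent estimation is possible at all.

## 1. Introduction

### Setting

A *Gibbs partition* of $[n]$ with discount $\alpha\in(0,1)$ has law
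$$
P(\Pi_n=\{B_1,\dots,B_k\})=V_{n,k}\prod_{i=1}^k(1-\alpha)_{|B_i|-1},\tag{1}
$$
where $(x)_m$ is the rising factorial. The $V_{n,k}\ge0$ are any weights that make (1) a probability. Let $K_n$ be the number of blocks. The Ewens–Pitman model EP$(\alpha,\theta)$, $\theta>-\alpha$, has $V_{n,k}=\prod_{i=1}^{k-1}(\theta+i\alpha)/(\theta+1)_{n-1}$.

An *infinite* Gibbs partition is a partition of $\mathbb N$ whose restrictions all have the form (1). Call it *nondegenerate* if it is almost surely neither a single block nor all singletons. By Gnedin and Pitman [7], such a partition satisfies $K_n/n^\alpha\to S\in(0,\infty)$ almost surely. The diversity $S$ can have any law on $(0,\infty)$.

The QMLE $\hat\alpha$ maximizes $\beta^{K_n-1}\prod_i(1-\beta)_{|B_i|-1}$ over $\beta\in[0,1]$. Let $\mathfrak i(\alpha)=\pi/(\alpha\sin\pi\alpha)$, the Fisher information of the Sibuya law [11]. Let $\zeta$ be a standard normal variable independent of the partition.

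### Previous results

Koriyama, Matsuda and Komaki [12] proved for EP$(\alpha,\theta)$ that
$$
\sqrt{n^\alpha\mathfrak i(\alpha)}\,(\hat\alpha-\alpha)\to\zeta/\sqrt S\qquad\text{stably with respect to }\sigma(\Pi_1,\Pi_2,\dots).\tag{2}
$$
The most general version I know is the main theorem of Koriyama [11]. It gives (2) when $\theta$ is mixed over a compact subset of $(-\alpha,\infty)$. That paper raises the question of general weights and leaves unbounded mixing open. Stable convergence survives an absolutely continuous change of measure, so (2) extends easily when $S$ has a density. This argument gives nothing for singular laws of $S$ or for weights depending on $n$, and it gives no rate.

The related work is as follows.

- Ascolani, Beraha and Favaro [2] prove consistency of the Ewens–Pitman maximum likelihood estimator when $K_n$ grows like another power of $n$, and ask about rates.
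- Franssen and van der Vaart [6] prove a central limit theorem for samples from a fixed distribution. Their remainder condition fails for Pitman–Yor frequencies (see [12]).
- In the Ewens–Pitman model, Gaussian limits for block counts appear in [4, 13], and a Berry–Esseen theorem for $K_n/n^\alpha$ appears in [5].
- The general conditional limit theorems of [9, 10] require the conditioning sum to be asymptotically Gaussian. That fails here when $K_n=O(n^\alpha)$.

I know of no earlier Berry–Esseen bound for an estimator of α in these models.

### New results

Given $K_n=k$, the law (1) does not depend on the weights. It is
$$
P^{n,k}_\alpha(\{B_1,\dots,B_k\})=Z_\alpha(n,k)^{-1}\prod_i(1-\alpha)_{|B_i|-1}.
$$
The normalizer is computed from $Z_\alpha(n+1,k)=(n-k\alpha)Z_\alpha(n,k)+Z_\alpha(n,k-1)$.

Fix a compact interval $A\subset(0,1)$ and a compact subset $A_0$ of its interior. The true value α lies in $A_0$. The *conditional maximum likelihood estimator* $\tilde\alpha$ is any maximizer over $\beta\in A$ of $P_\beta^{n,K_n}(\Pi_n)$. Conditional likelihood is classical [1] and was considered for Gibbs partitions in [14].

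Let $I(\alpha)=I_{n,k}(\alpha)$ be the Fisher information of $P^{n,k}_\alpha$, and put
$$
N=k(1-k/n)^2,\qquad \Lambda=(k/n^\alpha)^{1/(1-\alpha)},\qquad d(U)=\sup_x|P(U\le x)-\Phi(x)|.
$$
Unless stated otherwise, constants depend only on $A$ and $A_0$. This includes those implicit in $O$ and $\asymp$.

**Theorem 1 (all infinite Gibbs partitions).** For every nondegenerate infinite Gibbs partition, (2) holds for both $\hat\alpha$ and $\tilde\alpha$.

**Theorem 2 (rate and exact range for the QMLE).** Under $P_\alpha^{n,k}$, for all $n\ge2$ and $1\le k\le n$,
$$
d\big(\sqrt{k\,\mathfrak i(\alpha)}\,(\hat\alpha-\alpha)\big)\le C\,\frac{(1+\Lambda)\log n}{\sqrt k}.
$$
For fixed α and $n\to\infty$, the left side tends to zero if and only if the right side does, that is, if and only if
$$
(\log n)^2\ll k\ll n^{2\alpha/(1+\alpha)}(\log n)^{-2(1-\alpha)/(1+\alpha)}.
$$

**Theorem 3 (uniformly optimal inference).**

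(a) There is $N_0$ such that $I(\alpha)\asymp N$ for $N\ge N_0$. Under $P^{n,k}_\alpha$, for all $1\le k<n$,
$$
d\big(\sqrt{I(\alpha)}\,(\tilde\alpha-\alpha)\big)+d\big(\sqrt{I(\tilde\alpha)}\,(\tilde\alpha-\alpha)\big)\le C/\sqrt N.
$$

(b) Along any sequence with $N\to\infty$, the models $P^{n,k}_\alpha$ are locally asymptotically normal, and $\tilde\alpha$ is locally asymptotically minimax.

(c) Along any sequence with $N$ bounded, no estimator is consistent at two distinct values of α.

(d) The order in (a) cannot be improved uniformly. For $k=n-\lfloor n^{3/5}\rfloor$ and large $n$, every function $U$ of the unordered block sizes has $d(U)\ge c/\sqrt N$.

These bounds can be averaged over $K_n$ under any weights. For example, the usual normal interval with centre $\tilde\alpha$ and standard error $I(\tilde\alpha)^{-1/2}$ has coverage error at most $C\,E\min(1,N^{-1/2})$ under every law (1).

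Conditioning also improves the normal approximation in the classical model. This is true even at θ=0, where the QMLE is the true maximum likelihood estimator.

**Theorem 4 (the logarithm is necessary).** Under EP$(\alpha,\theta)$ with $\theta>-\alpha/2$ and $\theta\ne\alpha/2$, with constants depending also on θ,
$$
d\big(\sqrt{K_n\mathfrak i(\alpha)}\,(\hat\alpha-\alpha)\big)\asymp\frac{\log n}{n^{\alpha/2}},\qquad
d\big(\sqrt{I_{n,K_n}(\tilde\alpha)}\,(\tilde\alpha-\alpha)\big)=O(n^{-\alpha/2}).
$$

Everything follows from a uniform Berry–Esseen theorem for additive statistics, Proposition 6. For $k\gtrsim n^\alpha$ we prove it from Bartlett's formula [3], without a Gaussian approximation of the conditioning sum. For smaller $k$ we delete blocks until the remainder falls in the first range.

We use two elementary facts:
$$
\sup_x|\Phi(x/\sigma_1)-\Phi(x/\sigma_2)|\le C|\sigma_1^2/\sigma_2^2-1|,\tag{3}
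$$
$$
y/x\ge c\ \text{ and }\ |y-x|\le\delta(|x|+x^2)\quad\Longrightarrow\quad|\Phi(y)-\Phi(x)|\le C\delta.\tag{4}
$$

## 2. The tilted Sibuya law

In Sections 2 and 3, α is any point of $A$, and $1\le k<n$.

The Sibuya law $p(j)=\alpha(1-\alpha)_{j-1}/j!\asymp j^{-1-\alpha}$, $j\ge1$, has generating function $1-(1-z)^\alpha$. For $z\in(0,1)$ and $w=1-z$, let $X$ have law
$$
q(j)=p(j)z^j/(1-w^\alpha).
$$
Choose the unique $z$ with $EX=n/k$. Under $P_\alpha^{n,k}$, the block sizes in uniformly random order are distributed as i.i.d. variables $X_1,\dots,X_k$ with law $q$ (or $p$), conditioned on $T_k=X_1+\dots+X_k$ being $n$. This is Kolchin's representation [16, Chapter 1].

We have $\alpha z\le1-w^\alpha\le z$ and $q(1)E(X-1)^2\le\operatorname{Var}X\le E(X-1)^2$. Differentiating the generating function therefore gives
$$
q(j)\asymp j^{-1-\alpha}z^{j-1},\qquad \frac nk=\frac{\alpha zw^{\alpha-1}}{1-w^\alpha}\asymp w^{\alpha-1},\qquad \operatorname{Var}X\asymp zw^{\alpha-2}.\tag{5}
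$$
Also $1-k/n=E(X-1)/EX\asymp z$. Put
$$
Y=X-EX,\qquad \tau^2=k\operatorname{Var}X,\qquad \lambda=kw^\alpha,\qquad \ell=\log(e/w).
$$
Then
$$
N\asymp kz^2,\qquad\lambda\asymp\Lambda,\qquad\tau^2w^2\asymp z\lambda,\qquad E|Y|^3\le Cw^{-1}\operatorname{Var}X.\tag{6}
$$

Call $f:\mathbb N\to\mathbb R$ *admissible* if $f(1)=0$ and $|f(j+1)-f(j)|\le1/j$ for all $j$. Then $|f(i)-f(j)|\le2|\log(i/j)|$. Define the regression residual of $f$ on $X$, and its variance, by
$$
g=g_f=f(X)-Ef(X)-\gamma Y,\qquad \gamma=\frac{\operatorname{Cov}(f(X),X)}{\operatorname{Var}X},\qquad v=v(f)=Eg^2.
$$
Thus $Eg=EgY=0$. Let $\bar f$ and $\bar v$ be the mean and variance of $f$ under $p$.

**Lemma 5.** For admissible $f$,
$$
E|g|^r\le Cz^2\quad(r=2,3,4),\qquad E|g|Y^2\le C\ell\operatorname{Var}X,\tag{7}
$$
$$
|Ef(X)-\bar f|\le Cw^\alpha\ell,\qquad|v-\bar v|\le Cw^\alpha\ell^2.\tag{8}
$$

*Proof.* Suppose $z\ge1/2$. By (5), for fixed $m\ge0$ and $r\ge1$,
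$$
E\log^m(eX)\le C,\qquad E[X^r\log^m(eX)]\le Cw^{\alpha-r}\ell^m.
$$
Hence $|\gamma|\le Cw\ell$ and $|g|\le C(\log(eX)+w\ell X)$. This gives (7), because $w^\alpha\ell^4$ is bounded.

Next, $|q(j)/p(j)-1|\le C(w^\alpha+\min(1,jw))$. So the $r$-th moments of $f$ under $p$ and $q$ differ by $O(w^\alpha\ell^r)$ for $r=1,2$. Since $\gamma^2\operatorname{Var}X\le Cw^\alpha\ell^2$, (8) follows.

Suppose $z<1/2$. Then (8) only asserts boundedness, which is clear. For (7), replace $f(j)$ by $f(j)-(j-1)f(2)$, which leaves $g$ unchanged. The new function is $O(j)$ and vanishes at 1 and 2. So its mean is $O(z^2)$ and its slope γ is $O(z)$. Thus $g=O(z^2)$ on $\{X=1\}$, $g=O(z)$ on $\{X=2\}$, and $g=O(X)$ otherwise. Now (7) follows from (5). ∎

## 3. Additive statistics

Write $E_\alpha$, $\operatorname{Var}_\alpha$ and $\operatorname{Cov}_\alpha$ for moments under $P^{n,k}_\alpha$.

**Proposition 6.** There is $N_0$ such that the following hold for $N\ge N_0$, admissible $f$, and $F=\sum_if(|B_i|)$.

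1. $E_\alpha F=kEf(X)+f(n)+O(\log k)$.
2. $\operatorname{Var}_\alpha F=kv(f)+O(\sqrt N)$. In particular, $\operatorname{Var}_\alpha F\le CN$.
3. If $|f(3)-2f(2)|\ge\kappa>0$, then $\operatorname{Var}_\alpha F\asymp N$ and
$$
d\big((F-E_\alpha F)/\sqrt{\operatorname{Var}_\alpha F}\big)\le C/\sqrt N.
$$

In part 3, the constants and $N_0$ may depend on κ.

### 3.1 Deleting a block

Order the blocks by their least elements, and put $n_i=n-|B_1|-\dots-|B_i|$. By the product form of the law,
$$
\text{given }B_1,\dots,B_i,\text{ the relabelled remainder has law }P_\alpha^{n_i,k-i}.\tag{9}
$$
Call $(n,k)$ *regular* if $k\ge\varepsilon n^\alpha$, where ε is fixed by the next lemma.

**Lemma 7.** One can choose $\varepsilon\in(0,1/2)$ with the following property. If $k\ge2$ and $(n,k)$ is not regular, then $(n_1,k-1)$ is regular with probability at least $1/2$. Moreover, for every $r\ge1$,
$$
E_\alpha\log^r(n/|B_1|)\le C_r,\qquad E_\alpha\log^rn_1\le C_r\log^rk,\qquad E_\alpha(k/n_1^\alpha)^r\le C_r.
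$$

*Proof.* The convolution powers of $p$ are
$$
p^{*k}(n)=\sum_{j=1}^k\binom kj(-1)^j[y^n](1-y)^{j\alpha},
$$
and the first term is $kp(n)$. For $x=j\alpha\le n/2$, the reflection formula gives
$$
\big|[y^n](1-y)^x\big|\le\frac{\Gamma(1+x)\Gamma(n-x)}{\Gamma(n+1)}\le j!\,(2e/n)^{1+x}.
$$
The last step uses $\Gamma'(y)/\Gamma(y)\ge\log y-1$ for $y\ge1$. So the terms with $j\ge2$ total at most $(2e/n)\sum_{j\ge2}(2ekn^{-\alpha})^j$ in absolute value. Hence, for a small $\varepsilon_0$,
$$
p^{*k}(n)\asymp kn^{-1-\alpha}\qquad(1\le k\le\varepsilon_0n^\alpha).
$$

Take $\varepsilon\le\varepsilon_0/2$. The block $B_1$ is a size-biased pick, so
$$
P^{n,k}_\alpha(n_1=m)=\frac{k(n-m)\,p(n-m)\,p^{*(k-1)}(m)}{n\,p^{*k}(n)}\le
\begin{cases}C\,p^{*(k-1)}(m),&m\le n/2,\\ Ckn^{-1-\alpha}(1-m/n)^{-\alpha},&n/2<m<n.\end{cases}\tag{10}
$$
Here $C$ does not depend on ε. The second line gives the first moment bound.

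If $T$ has law $p^{*(k-1)}$, then $Ee^{-T/x}=(1-(1-e^{-1/x})^\alpha)^{k-1}$. For $x\ge1$, Markov's inequality gives
$$
P(T\ge x)\le Ckx^{-\alpha},\qquad P(T\le x)\le\exp(1-kx^{-\alpha}/4).
$$
The lower-tail bound and (10) give the third moment bound.

The upper-tail bound and (10) give $P^{n,k}_\alpha(n_1\ge x)\le Ckx^{-\alpha}$. This implies the second moment bound. It also shows that $(n_1,k-1)$ fails to be regular with probability at most $2C\varepsilon$. Choose ε so that this is at most $1/2$. ∎

### 3.2 Proof of Proposition 6 for regular pairs

For regular pairs with $N$ large,
$$
z\lambda\ge c,\qquad \ell\le C\log k,\qquad\ell^2\le C\sqrt N,\qquad\log n\le C\log k.\tag{11}
$$
Indeed, if $z<1/2$, then $z\lambda\asymp kz\ge cN$ and ℓ is bounded. If $z\ge1/2$, then $\lambda\ge c$ and $N\asymp k$. The last inequality follows directly from regularity.

For $|t|\le1$ and $|s|\le\pi$, put
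$$
\varphi=\varphi(t,s)=Ee^{i(tg+sY)},\qquad\varphi_0=\varphi(0,s),\qquad\chi=\varphi(t,0),\qquad u=\tau s.
$$

**Step 1: decay.** With $\rho(u)=\exp(-c\min(u^2,|u|^\alpha))$, we claim that
$$
|\varphi(t,s)|^{k-2}\le e^{-cNt^2}\rho(u).\tag{12}
$$
The hypothesis of part 3 is needed here only when $t\ne0$.

Let $D(t,s)=1-|\varphi|^2=E[1-\cos(\Theta-\Theta')]$, where Θ and Θ′ are independent copies of $tg+sY$. Note that $z^{j-1}\ge1/e$ for $j\le1/w$. Keeping only the pairs of values $(1,j+1)$, we get
$$
D(0,s)\ge czs^2\sum_{1\le j\le\min(\pi/|s|,\,1/w)}j^{1-\alpha}\ge cz\min(s^2w^{\alpha-2},|s|^\alpha).
$$
Since $kz\tau^{-\alpha}\asymp(z\lambda)^{1-\alpha/2}\ge c$, this yields $kD(0,s)\ge c\min(u^2,|u|^\alpha)$.

Let $\Theta_j$ be the value of Θ at $X=j$, and let $\|\cdot\|$ denote distance to $2\pi\mathbb Z$. We have $\Theta_3-2\Theta_2+\Theta_1=t(f(3)-2f(2))\in[-3/2,3/2]$. Therefore
$$
D(t,s)\ge cz^2\big(\|\Theta_2-\Theta_1\|^2+\|\Theta_3-\Theta_1\|^2\big)\ge cz^2\kappa^2t^2.
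$$
By Minkowski's inequality, $\sqrt{D(0,s)}\le\sqrt{D(t,s)}+\sqrt{D(t,0)}$. Also $D(t,0)\le vt^2\le Cz^2t^2$. Combining these bounds gives $D(t,s)\ge c(z^2t^2+D(0,s))$, which proves (12). They also show that $v\asymp z^2$ under the hypothesis of part 3.

**Step 2: the denominator.** We claim that, for large $N$,
$$
P(T_k=n)=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi_0^k\,ds\ge c/\tau.\tag{13}
$$
It suffices to check this along sequences with $N\to\infty$, $\alpha\to\alpha_*$ and $z\lambda\to\lambda_*\in(0,\infty]$. Along these, $\tau\to\infty$.

If $\lambda_*=\infty$, then $kE|Y|^3/\tau^3\le C(z\lambda)^{-1/2}\to0$ by (6). Hence $\varphi(0,u/\tau)^k\to e^{-u^2/2}$. By (12) and dominated convergence, $\tau P(T_k=n)\to(2\pi)^{-1/2}$.

If $\lambda_*<\infty$, then $w\to0$ because $kz\to\infty$. Also $\tau w$ stays bounded away from 0 and ∞, and $wn\to\alpha_*\lambda_*$. Moreover,
$$
Ee^{iywT_k}=\left(\frac{1-(1-ze^{iyw})^\alpha}{1-w^\alpha}\right)^k\to\exp\{\lambda_*(1-(1-iy)^{\alpha_*})\}.
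$$
The limit is the characteristic function of an exponentially tilted positive stable law, whose density is positive on $(0,\infty)$. By (12) and dominated convergence, $P(T_k=n)/w$ tends to the value of this density at $\alpha_*\lambda_*$. This proves (13).

Define $J[\Psi]=\int_{-\pi}^\pi\Psi\,ds\big/\int_{-\pi}^\pi\varphi_0^k\,ds$. By (13), if $|\Psi|\le B(1+u^4)\rho(u)$, then $|J[\Psi]|\le CB$.

**Step 3: moments.** Let $G=F-kEf(X)$. On $\{T_k=n\}$ it equals the sum of the $k$ residuals. Fourier inversion therefore gives Bartlett's formula,
$$
E_\alpha e^{itG}=J[\varphi^k].
$$
Put $a_r=E[g^re^{isY}]$. We bound $a_1$ using $Eg=EgY=0$ and (7). For the second bound below we use Cauchy–Schwarz, (7), and $E|e^{isY}-\varphi_0|^2\le u^2/k$. The result is
$$
k|a_1|\le C\ell u^2,\qquad kE\big[g^2|e^{isY}-\varphi_0|\big]\le C\sqrt N|u|.\tag{14}
$$
In particular $k|a_2-v\varphi_0|\le C\sqrt N|u|$. Differentiating Bartlett's formula at $t=0$ gives
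$$
m:=E_\alpha G=J[ka_1\varphi_0^{k-1}]=O(\ell),
$$
$$
E_\alpha G^2=J\big[ka_2\varphi_0^{k-1}+k(k-1)a_1^2\varphi_0^{k-2}\big]=kv+O(\sqrt N+\ell^2).
$$
With (11), these prove parts 1 and 2.

**Step 4: normal approximation.** Put
$$
\Delta=\varphi-\chi\varphi_0=ita_1+E\big[(e^{itg}-1-itg)(e^{isY}-\varphi_0)\big].
$$
By (14), $k\Delta=itka_1+O(\sqrt Nt^2|u|)$. Taylor's formula gives
$$
\big|\varphi^k-(\chi\varphi_0)^k-k\Delta(\chi\varphi_0)^{k-1}\big|\le k^2|\Delta|^2\max(|\varphi|,|\chi\varphi_0|)^{k-2}.
$$
By (12) and (14), the right side is at most $C(\ell^2t^2+Nt^4)(1+u^4)e^{-cNt^2}\rho(u)$.

Write $\mathcal E=\sqrt Nt^2e^{-cNt^2}$, where $c$ may decrease from line to line. Applying $J$ and using (11), we obtain
$$
E_\alpha e^{itG}=\chi^k+itm\chi^{k-1}+O(\mathcal E).
$$
Now $|1-\chi|\le Ct^2$ and $(1+itm)e^{-itm}=1+O(t^2m^2)$. Hence
$$
E_\alpha e^{it(G-m)}=\chi^k+O(\mathcal E).
$$
By (7), $|\chi-e^{-vt^2/2}|\le Cz^2|t|^3$. Both terms have modulus at most $e^{-cz^2t^2}$, so $\chi^k=e^{-kvt^2/2}+O(\mathcal E)$. Esseen's smoothing inequality on $[-1,1]$ now gives
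$$
d\big((G-m)/\sqrt{kv}\big)\le C\int_{-1}^1\sqrt N|t|e^{-cNt^2}\,dt+\frac C{\sqrt{kv}}\le\frac C{\sqrt N}.
$$
Part 3 follows from part 2 and (3).

### 3.3 Proof of Proposition 6 for the remaining pairs

Now $k<\varepsilon n^\alpha$, so $N\asymp k$ and $\lambda\le C$. For $r=1,2$ we have
$$
\lambda\ell^r=\lambda\big(1+\alpha^{-1}\log(k/\lambda)\big)^r\le C\log^rk.
$$
By (8), we may therefore replace $Ef(X)$ and $v$ in the proposition by $\bar f$ and $\bar v$.

Let $R$ be the first $i$ for which $(n_i,k-i)$ is regular, truncated at $\lfloor k/2\rfloor$. Let $\Lambda_i$ be the value of Λ for $(n_i,k-i)$. By (9) and Lemma 7, for every $r\ge1$,
$$
P(R>i)\le2^{-i},\qquad E\Lambda_R^r\le\sum_{i\ge1}E[\mathbf 1_{R\ge i}\Lambda_i^r]\le C_r.
$$
Let $\mathcal G$ be the event that $(n_R,k-R)$ is regular and $n_R\ge2k$. If $n_R<2k$, then $\Lambda_R\ge ck$. Hence $P(\mathcal G^c)\le Ck^{-10}$.

On $\mathcal G$, the value of $N$ for the remainder is at least $k/8$. After increasing $N_0$, Section 3.2 applies to the remainder.

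Put $F^\circ=F-f(n)-k\bar f$. Let $W$ and $\Sigma^2$ be its conditional mean and variance given $(R,B_1,\dots,B_R)$. On $\mathcal G$, Section 3.2 together with (8) and (11) gives
$$
|W|\le2\log(n/|B_1|)+CR(1+\log n_1)+C(1+\Lambda_R)\log k,
$$
$$
|\Sigma^2-k\bar v|\le C\big(R+\sqrt k+\Lambda_R\log^2k\big).
$$
On the whole space, $|F^\circ|\le2\log(n/|B_1|)+Ck(1+\log n_1)$. So $\|F^\circ\|_4\le Ck\log k$ by Lemma 7. By Cauchy–Schwarz, $E[(W^2+\Sigma^2+k)\mathbf 1_{\mathcal G^c}]\le C$. Altogether,
$$
EW^2\le C\log^2k,\qquad E|\Sigma^2-k\bar v|\le C\sqrt k.
$$
Parts 1 and 2 follow, since $E_\alpha F^\circ=EW$ and $\operatorname{Var}_\alpha F=E\Sigma^2+\operatorname{Var}W$.

Under the hypothesis of part 3, $\bar v\ge c$. Apply Section 3.2 conditionally, then (3), then a second-order Taylor expansion about $EW$. Uniformly in $x$,
$$
\begin{aligned}
P(F^\circ\le x)&=E\,\Phi\Big(\frac{x-W}{\sqrt{k\bar v}}\Big)+O(k^{-1/2})\\
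&=\Phi\Big(\frac{x-EW}{\sqrt{k\bar v}}\Big)+O\Big(\frac{\operatorname{Var}W}k+k^{-1/2}\Big).
\end{aligned}
$$
The error is $O(k^{-1/2})$. Part 3 follows from part 2 and (3). ∎

## 4. Proof of Theorem 3

Put
$$
h_\beta(j)=\sum_{i=1}^{j-1}\frac1{i-\beta},\qquad H_\beta=\sum_ih_\beta(|B_i|).
$$
Dots denote derivatives in β. For $\beta\in A$, the functions $h_\beta,\dot h_\beta,\ddot h_\beta$ are bounded multiples of admissible functions. Also $h_\beta$ is concave, and $2h_\beta(2)-h_\beta(3)\ge1/2$.

Let $L$ be the conditional log-likelihood. Direct differentiation gives, for any fixed statistic $F$,
$$
-L'(\beta)=H_\beta-E_\beta H_\beta,\qquad I(\beta)=\operatorname{Var}_\beta H_\beta,\qquad\partial_aE_aF=-\operatorname{Cov}_a(F,H_a).
$$

**Lemma 8.** For large $N$ and all $a,\beta\in A$,
$$
\operatorname{Cov}_a(H_a,H_\beta)\asymp N,\qquad|I(a)-I(\beta)|\le C\big(N|a-\beta|+\sqrt N\big).
$$

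*Proof.* Use the tilted law $q=q_a$ with discount $a$. Polarizing Proposition 6(2) gives
$$
\operatorname{Cov}_a(H_a,H_\beta)=kE[g_{h_a}g_{h_\beta}]+O(\sqrt N).
$$
Let $\delta_f(x)$ be the determinant with rows $(1,x_l,f(x_l))$, $l=1,2,3$. The Cauchy–Binet formula gives
$$
\operatorname{Var}X\cdot E[g_{h_a}g_{h_\beta}]=\sum_{x_1<x_2<x_3}q(x_1)q(x_2)q(x_3)\,\delta_{h_a}(x)\,\delta_{h_\beta}(x).
$$
By concavity, both determinants are nonpositive. At $x=(1,2,j)$, both are at most $-(j-2)/2$. So the sum is at least
$$
cz\sum_{j\ge3}(j-2)^2q(j)\ge cz^3w^{a-2}.
$$
By (5) and (7), $E[g_{h_a}g_{h_\beta}]\asymp z^2$. This proves the first claim.

For the second, $z$ depends smoothly on $a$ by the implicit function theorem. The function $\partial_a\log q_a(j)$ is $-h_a(j)$ plus an affine function of $j$. It is orthogonal to 1 and $X$, because the mass and mean of $q_a$ do not depend on $a$. So it equals $-g_{h_a}$. Using orthogonality again, and then (7),
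$$
\frac{d}{da}E[g_{h_a}^2]=-E[g_{h_a}^3]+2E[g_{h_a}g_{\dot h_a}]=O(N/k).
$$
Since $I(a)=kE[g_{h_a}^2]+O(\sqrt N)$, the second claim follows. ∎

**Proof of (a).** Lemma 8 gives $I\asymp N$. The bound on $d$ is trivial for bounded $N$, so assume that $N$ is large. Write $-L'=M+\xi$, where
$$
\xi(\beta)=H_\beta-E_\alpha H_\beta,\qquad M(\beta)=E_\alpha H_\beta-E_\beta H_\beta=\int_\alpha^\beta\operatorname{Cov}_a(H_a,H_\beta)\,da.
$$
Let $\sigma(\beta)^2=\operatorname{Var}_\alpha H_\beta$, which is $\asymp N$ by Proposition 6(3). By Proposition 6(2), $H_\beta-H_a$ has variance $O(N(\beta-a)^2)$ under every discount in $A$. Together with Lemma 8, this gives
$$
M(\beta)/(\beta-\alpha)\ge cN,\qquad M'(\beta)\ge cN-CN|\beta-\alpha|,\tag{15}
$$
$$
\begin{aligned}
M(\beta)&=(\beta-\alpha)\big(I(\alpha)+O(N|\beta-\alpha|+\sqrt N)\big),\\
\sigma(\beta)^2&=I(\alpha)+O(N|\beta-\alpha|).
\end{aligned}\tag{16}
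$$
For $M'$ we used $M'(\beta)=I(\beta)+\int_\alpha^\beta\operatorname{Cov}_a(H_a,\dot H_\beta)\,da$.

At each point of $A$, the variables $\xi,\xi',\xi''$ have second moments $O(N)$. Integrating over $A$ gives $E_\alpha\sup_A(|\xi|+|\xi'|)^2\le CN$. So, for any fixed $c_1>0$, we have $\sup_A(|\xi|+|\xi'|)\le c_1N$ with probability $1-O(1/N)$.

Choose $c_1$ small and work on this event. By (15), $M+\xi$ is strictly increasing on a fixed neighbourhood of α. It is negative to the left of that neighbourhood and positive to the right. Thus $\tilde\alpha$ is its unique zero in $A$, and $\tilde\alpha\le\beta$ exactly when $\xi(\beta)\ge-M(\beta)$. This inversion of the estimating equation is the classical device of [15].

By Proposition 6(3),
$$
P_\alpha^{n,k}(\tilde\alpha\le\beta)=\Phi\big(M(\beta)/\sigma(\beta)\big)+O(N^{-1/2})\qquad(\beta\in A).
$$
Put $x=\sqrt{I(\alpha)}(\beta-\alpha)$ and $y=M(\beta)/\sigma(\beta)$. By (15) and (16), (4) applies with $\delta=C/\sqrt N$. This proves the first bound for those $x$ that correspond to $\beta\in A$. The endpoints of $A$ have $|x|\ge c\sqrt N$, so monotonicity covers all other $x$.

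Let $U$ and $\tilde U$ be the two statistics in (a). By Lemma 8, they have the same sign, $|\tilde U|\asymp|U|$, and
$$
|\tilde U-U|\le C(|U|+U^2)/\sqrt N.
$$
If exactly one of them is at most $x$, then $U/x\ge c$ and $|U-x|\le C(|x|+x^2)/\sqrt N$. By the first bound and (4), this event has probability $O(N^{-1/2})$. The second bound follows.

**Proof of (b).** Let $\alpha_t=\alpha+t/\sqrt{I(\alpha)}$. By (16) and the bound on $\xi'$,
$$
L(\alpha_t)-L(\alpha)=-t\,\xi(\alpha)/\sqrt{I(\alpha)}-t^2/2+o_P(1).
$$
By Proposition 6(3), $\xi(\alpha)/\sqrt{I(\alpha)}$ converges in law to ζ. This is local asymptotic normality.

Let the loss $\mathcal L$ be bounded, continuous, even, and nondecreasing on $[0,\infty)$. By Hájek's theorem [8], every estimator $T$ satisfies
$$
\lim_{r\to\infty}\liminf\sup_{|t|\le r}E_{\alpha_t}\mathcal L\big(\sqrt{I(\alpha)}(T-\alpha_t)\big)\ge E\mathcal L(\zeta).
$$
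The estimator $\tilde\alpha$ attains equality, because (a) holds uniformly near α and $I(\alpha_t)/I(\alpha)\to1$.

**Proof of (c).** Suppose $N\le N_1$. Given the block sizes, the partition is uniform whatever α is. So it suffices to find one multiset of sizes with probability at least $c(N_1)>0$ for all $\alpha\in A$. Any two of the laws are then at total variation distance at most $1-c(N_1)$. We may assume that $n$ is large.

If $k\le n/2$, then $k\le4N_1$. The multiset $(n-k+1,1,\dots,1)$ has probability at least $\alpha^{k-1}p(n-k+1)/p^{*k}(n)$. This is bounded below, because $p^{*k}(n)\le k\max_{j\ge n/k}p(j)$.

If $k>n/2$, then $m=n-k$ satisfies $m^2\le4N_1k$. Put $e_j=p(j+1)/p(1)\le1$ and $y=m/(ke_1)$. The multiset consisting of $m$ pairs and $k-m$ singletons has weight
$$
\binom km e_1^m\ge c(N_1)\frac{(ke_1)^m}{m!}.
$$
The total weight is
$$
[x^m]\Big(1+\sum_{j\ge1}e_jx^j\Big)^k\le[x^m]\,e^{ke_1x}e^{kx^2/(1-x)}\le\frac{(ke_1)^m}{m!}\,e^{ky^2/(1-y)}.
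$$
The last exponential is bounded, which proves the claim.

**Proof of (d).** Here $z\asymp n^{-2/5}$ and $N\asymp n^{1/5}$. By (12) and (13),
$$
P(X_1=j\mid T_k=n)=q(j)\,\frac{P(T_{k-1}=n-j)}{P(T_k=n)}\le Cq(j).
$$
So a block of size at least 4 exists with probability $O(kz^3)=o(1)$.

When no such block exists, the number of blocks of size 3 determines all the sizes. That number has variance $O(N)$ by Proposition 6(2). By Chebyshev's inequality, some multiset of sizes has probability at least $c/\sqrt N$. Hence $U$ has an atom of at least that mass, and $d(U)$ is at least half of it. ∎

## 5. Proof of Theorem 2

Let $Q(\beta)=H_\beta-(k-1)/\beta$. Then $Q'\ge k-1$, and for $1<k<n$ the QMLE is the unique zero of $Q$. Put $b=b(\alpha)=-E_\alpha Q(\alpha)$.

Differentiate $\sum_j(1-\alpha)_{j-1}z^j/j!=(1-w^\alpha)/\alpha$ in α at fixed $z$. This gives
$$
Eh_\alpha(X)=\frac1\alpha-\frac{w^\alpha\log(1/w)}{1-w^\alpha}.
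$$
For $N\ge N_0$, Proposition 6(1) therefore yields
$$
b=\frac{\lambda\log(1/w)}{1-w^\alpha}-\log n+O(\log k).\tag{17}
$$
The first term is $\asymp\lambda\ell$, and $\ell\le C\log n$ by (5). Hence, uniformly for $\alpha\in A$,
$$
|b|\le C(1+\Lambda)\log n.\tag{18}
$$
This also holds for $N<N_0$. In that case either $k$ is bounded or $\Lambda\asymp n$, and always $|b|\le C\min(k\log n,n)$.

For $N\ge N_0$ and $\beta\in A$, Proposition 6(3) gives
$$
P_\alpha^{n,k}(\hat\alpha\le\beta)=\Phi\left(\frac{-b+\int_\alpha^\beta E_\alpha Q'(a)\,da}{\sigma(\beta)}\right)+O(N^{-1/2}).\tag{19}
$$

**The bound.** Let $\delta=(1+\Lambda)\log n/\sqrt k$. We may assume that δ is smaller than a suitable constant. Since $\Lambda=k(k/n)^{\alpha/(1-\alpha)}$, this forces $k\le n/2$ and makes $N\asymp k$ large.

The Sibuya information is $\mathfrak i(\alpha)=\operatorname{Var}_ph_\alpha=\alpha^{-2}+E_p\dot h_\alpha$. Also $\lambda\ell^2\le Ck\delta^2$. So Proposition 6, (8) and (16) give
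$$
E_\alpha Q'(a)=k\mathfrak i(\alpha)+O(k|a-\alpha|+k\delta),\qquad\sigma(\beta)^2=k\mathfrak i(\alpha)+O(k|\beta-\alpha|+k\delta).\tag{20}
$$
By (18), dropping $b$ from (19) costs $O(\delta)$. Put
$$
x=\sqrt{k\mathfrak i(\alpha)}\,(\beta-\alpha),\qquad y=\frac1{\sigma(\beta)}\int_\alpha^\beta E_\alpha Q'(a)\,da.
$$
Then $y/x\ge c$ because $Q'\ge k-1$, and $|y-x|\le C\delta(|x|+x^2)$ by (20). Now (4) proves the bound for $\beta\in A$. Monotonicity covers the remaining $x$.

**Necessity.** Suppose the normal limit holds.

First, $k\to\infty$, since otherwise the statistic would be bounded along a subsequence. Next, $N\to\infty$. Otherwise $k/n\to1$ along a subsequence, and $H_\alpha\le(n-k)/(1-\alpha)$ would force $\hat\alpha>\alpha$ eventually.

Taking $\beta=\alpha$ in (19) now shows that $b=o(\sqrt k)$. Passing to subsequences, there are two cases.

- If $\lambda\le1$, then $\lambda\ell=O(\log k)$. So (17) gives $\log n=o(\sqrt k)$, and $\delta\to0$.
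- If $\lambda>1$, then $\log n=O(\log k)$. So (17) gives $\lambda\ell=o(\sqrt k)$. Then $w^\alpha=o(k^{-1/2})$, so $\ell\ge c\log n$, and again $\delta\to0$.

Finally, $\delta\to0$ is equivalent to the stated range of $k$. ∎

**Example.** In the scaled model EP$(\alpha,cn^\eta)$ with $0<\eta<1$, the ratio $K_n/n^{\alpha+\eta(1-\alpha)}$ converges in probability to a positive constant [2, Theorem 2]. By Theorem 3, $\tilde\alpha$ is asymptotically normal at rate $n^{-(\alpha+\eta(1-\alpha))/2}$ for every η. By Theorem 2, the QMLE has the same limit when $\eta<\alpha/(1+\alpha)$. For all other η, (17) and (19) give $P(\hat\alpha\le\alpha)\to0$.

## 6. Infinite partitions

Write $K=K_n$.

**Proof of Theorem 1.** Almost surely $K/n^\alpha\to S\in(0,\infty)$. Conditioning on $K$ and using Theorem 2 shows that $\hat\alpha\to\alpha$ in probability.

Fix $m$ and delete the first $m$ blocks of $\Pi_n$. The partition has infinitely many blocks. So, by Kingman's paintbox representation [16, Chapter 2], $n_m/n$ has an almost surely positive limit.

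Let $\hat\alpha^\circ$ and $Q^\circ$ be the QMLE and estimating function of the remainder. By (9) and Theorem 2, the conditional law of
$$
\sqrt{(K-m)\mathfrak i(\alpha)}\,(\hat\alpha^\circ-\alpha)
$$
given $(K,B_1,\dots,B_m)$ converges almost surely to the standard normal law.

On $A$ we have $|Q-Q^\circ|\le Cm\log n$, and $(Q^\circ)'\ge K-m-1$ on $(0,1)$. Hence $\hat\alpha-\hat\alpha^\circ=O_P(\log n/K)$.

The blocks $B_1,\dots,B_m$ determine $\Pi_m$. Therefore, for every $\mathcal A\in\sigma(\Pi_m)$ and every $x$,
$$
P\big(\mathcal A\cap\{\sqrt{K\mathfrak i(\alpha)}\,(\hat\alpha-\alpha)\le x\}\big)\to P(\mathcal A)\Phi(x).
$$
As $m$ varies, these events form an algebra generating $\sigma(\Pi_1,\Pi_2,\dots)$. So the limit holds for every event of that σ-field, which is stable convergence to ζ. Since $K/n^\alpha\to S$, Slutsky's lemma for stable convergence gives (2).

For $\tilde\alpha$, Section 4 shows that $L'(\tilde\alpha)=0$ with probability tending to one. On that event, $Q(\tilde\alpha)=-b(\tilde\alpha)$. By Theorem 3, $(\tilde\alpha-\alpha)\log n\to0$ in probability, so $K/n^{\tilde\alpha}=O_P(1)$. Applying (18) at $\tilde\alpha$ gives $Q(\tilde\alpha)=O_P(\log n)$. Thus $\tilde\alpha-\hat\alpha=O_P(\log n/K)$, and (2) holds for $\tilde\alpha$ too. ∎

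**Proof of Theorem 4.** Write $\mathbb P_\theta$ and $\mathbb E_\theta$ for EP$(\alpha,\theta)$. For every $\theta>-\alpha$, $K/n^\alpha$ converges almost surely and in every $L^r$ [16, Theorem 3.8]. In particular Λ, evaluated at $k=K$, is uniformly integrable.

Put $\theta'=\theta-\alpha/2$, so that $\theta'>-\alpha$ and $\theta'\neq0$. On $\sigma(\Pi_n)$, the formula for the weights gives
$$
\frac{d\mathbb P_\theta}{d\mathbb P_{\theta'}}=\frac{\omega(K)}{c_n},\qquad\omega(k)=\frac{\Gamma(k+\theta/\alpha)}{\Gamma(k+\theta/\alpha-1/2)}\sim\sqrt k,\qquad c_n\asymp n^{\alpha/2}.
$$
Hence $\mathbb E_\theta[(1+\Lambda)K^{-1/2}]=O(n^{-\alpha/2})$. Also $\mathbb P_\theta(K>n/2)=O(1/n)$. Averaging Theorems 2 and 3(a) over $K$ gives both upper bounds.

For the lower bound, let $e(k)=P_\alpha^{n,k}(\hat\alpha\le\alpha)-1/2$. By (18)–(20), almost surely under $\mathbb P_{\theta'}$,
$$
\frac{\omega(K)e(K)+b/\sqrt{2\pi\mathfrak i(\alpha)}}{\log n}\to0.
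$$
By Theorem 2 and (18), this ratio is bounded in absolute value by $C(1+\Lambda)$. So it also tends to zero in $L^1(\mathbb P_{\theta'})$.

The α-score of EP$(\alpha,\theta')$ is $\sum_{i=1}^{K-1}i/(\theta'+i\alpha)-H_\alpha$, and it has mean zero. Therefore
$$
\mathbb E_{\theta'}b=\mathbb E_{\theta'}\sum_{i=1}^{K-1}\frac{\theta'}{\alpha(\theta'+i\alpha)}\sim\frac{\theta'}\alpha\log n,
$$
by bounded convergence applied to $\log K/\log n\to\alpha$. Consequently
$$
\mathbb P_\theta(\hat\alpha\le\alpha)-\frac12=\frac{\mathbb E_{\theta'}[\omega(K)e(K)]}{c_n}\sim-\frac{\theta'\log n}{\alpha c_n\sqrt{2\pi\mathfrak i(\alpha)}}.
$$
This proves the lower bound. ∎

The support condition can also be removed from the total variation limit for prediction in [11]. Let $\mathsf p$ be the conditional law of the allocation of element $n+1$, with coordinate 0 denoting a new block. Put
$$
\mathsf p^\beta=n^{-1}\big(K\beta,\,|B_1|-\beta,\dots,|B_K|-\beta\big).
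$$

**Corollary 9.** For a mixture of EP$(\alpha,\theta)$ over any law of θ on $(-\alpha,\infty)$,
$$
n\sqrt{\mathfrak i(\alpha)/K}\;\mathrm{TV}(\mathsf p^{\hat\alpha},\mathsf p)\to|\zeta|\quad\text{stably}.
$$

*Proof.* We have $\mathrm{TV}(\mathsf p^{\hat\alpha},\mathsf p^\alpha)=K|\hat\alpha-\alpha|/n$. The vectors $\mathsf p$ and $\mathsf p^\alpha$ are proportional off coordinate 0, and $\mathsf p_0=E[(\theta+\alpha K)/(\theta+n)\mid\Pi_n]$. Hence
$$
\mathrm{TV}(\mathsf p,\mathsf p^\alpha)=|\mathsf p_0-\alpha K/n|\le\frac{E[\,|\theta|\mid\Pi_n]}{n-1}.
$$
If a partition π of $[m]$ has a nonsingleton block, then $\mathbb P_\theta(\Pi_m=\pi)=O(1/\theta)$ as $\theta\to\infty$. So $|\theta|\mathbf 1_{\Pi_m=\pi}$ is integrable. By martingale convergence, $E[\,|\theta|\mid\Pi_n]$ has a finite limit on $\{\Pi_m=\pi\}$. These countably many events cover almost all of the space. Thus $\mathrm{TV}(\mathsf p,\mathsf p^\alpha)=O(1/n)$ almost surely, and Theorem 1 completes the proof. ∎

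No claim about prediction is made for Gibbs partitions outside this mixture class.
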